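\documentclass[leqno]{article}
\usepackage{a4,amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{art}[thm]{}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Kb}{{\overline K}}
\newcommand{\ol}{\overline}
\newcommand{\hh}{\hat h}
\newcommand{\eb}{{\mathbf e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\End}{{\rm End}}
\newcommand{\codim}{{\rm codim}}
\title{The Bogomolov conjecture\\ for nef classes on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of arbitrary characteristic and let $B$ be a normal projective variety of positive dimension over $k$. Heights over $K=k(B)$ are taken with respect to a fixed ample class on $B$ (see \cite{Gu}, \S3). Let $A$ be an abelian variety over $\Kb$ with an ample symmetric line bundle $L$. By linearity, every class $M\in{\rm NS}(A)_\R$ has a quadratic N\'eron--Tate height $\hh_M$. If $M$ is nef, then $\hh_M\ge0$, and $M$ has the {\it numerical dimension}
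$$\nu_M(X):=\max\{r\mid M^r\cdot L^{\dim(X)-r}\cdot X>0\}$$
on a subvariety $X$. A subvariety is called {\it special} if it is the sum of a torsion subvariety and the image of a $k$-subvariety of the $\Kb/k$-trace of $A$. We prove the {\it Bogomolov conjecture on the whole nef cone}:

\begin{thm}\label{main}
Let $M\in{\rm NS}(A)_\R$ be nef and let $X$ be a subvariety of $A$. Then
$$X_M(\ve):=\{P\in X(\Kb)\mid \hh_M(P)\le\ve\}$$
is Zariski dense in $X$ for every $\ve>0$ if and only if $X$ is contained in a special subvariety $S$ with $\nu_M(S)=\nu_M(X)$.
\end{thm}

For ample $M$, the condition means $X=S$. This case is the geometric Bogomolov conjecture, the analogue of the theorem of Ullmo \cite{Ul} and Zhang \cite{Zh} over number fields. Gubler \cite{Gu} proved it when $A$ is totally degenerate at a place, and Yamaki \cite{Ya} reduced it to the case of good reduction. It was settled in characteristic $0$ by Gao--Habegger \cite{GH} and Cantat--Gao--Habegger--Xie \cite{CGHX}, and in general by Xie--Yuan \cite{XY}. Recently, Lin--Lu--Yap \cite{LLY} extended it to globally valued fields and obtained uniform height gaps. Liu \cite{Li} combined it with the Mordell--Lang conjecture in characteristic $0$. All these theorems concern ample classes.

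A rational nef class comes from an ample class on a quotient of $A$. The new content of Theorem \ref{main} is therefore on the irrational part of the boundary of the nef cone. For example, let $A=E^3$ for a non-isotrivial elliptic curve $E$ and let
$$\hh_M(P)=\hh(P_1-\sqrt2\,P_3)+\hh(P_2-\pi P_3),$$
computed in $E(\Kb)\otimes\R$. This form takes arbitrarily small values at points of arbitrarily large height, and it dominates no positive multiple of an ample height on a non-zero quotient. Nevertheless, on a curve not contained in a proper torsion subvariety, it has a positive lower bound outside a finite set.

Irrational classes appear as limits of algebraic subgroups, so Theorem \ref{main} applies to unlikely intersections. Let $d=\dim(X)$ and let $A^{[d+1]}$ be the union of all algebraic subgroups of codimension $>d$. We obtain $X^{\rm oa}$ from $X$ by removing every subvariety $Y$ which lies in a translate of an abelian subvariety $G$ with $\dim(Y)>\max\{0,d-\codim(G)\}$.

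\begin{cor}\label{ZP}
If the $\Kb/k$-trace of $A$ is zero, then $X^{\rm oa}\cap\left(A^{[d+1]}+A_L(\ve)\right)$ is finite for some $\ve>0$.
\end{cor}

The closest earlier results of this kind are over number fields. DeMarco--Mavraki \cite{DM} proved a Bogomolov bound for real combinations of sections of an elliptic surface. Viada \cite{Vi} obtained non-density statements like Corollary \ref{ZP} from effective Bogomolov bounds, and a proof of the Zilber--Pink conjecture for abelian varieties over $\ol\Q$ is announced in \cite{OA}. The use of compact sets of real homomorphisms follows Habegger \cite{Ha}.

Our proof does not use degeneration or equidistribution. After the preliminaries in \S2, we construct in \S3 many sections vanishing along $X$, and we compute $\nu_M(X)$. In \S4, these sections show that the Gauss map of $X$ has bounded height at small points, with a bound independent of $X$. In \S5, we apply this in characteristic $p$ to the multiples $p^bX$, and we find that their tangent spaces are constant unless $X$ has a non-constant function of height zero. Such functions are studied in \S6. As in \cite{Zh} and \cite{Gu}, the last step is a dimension count for the difference map on $X^n$. It is carried out in \S7 by means of the symmetric group. Characteristic $0$ follows by specialization. We use \cite{XY}, Theorem 1.1, only at the very end, in the form that the subvarieties with dense small points for $L$ are the special ones.

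\vspace{3mm}
\centerline{\it Terminology}

Subvarieties are closed, irreducible and reduced. A torsion subvariety is a translate of an abelian subvariety by a torsion point. The letter $G$ denotes abelian subvarieties, and $X/G$ is the image of $X$ in $A/G$. There are countably many $G$, and no new ones appear in an extension of algebraically closed fields. Line bundles are written additively, and $N\le N'$ means that $N'-N$ is nef. We put $M^{\boxplus n}:=\sum p_i^*M$ on $A^n$. A net in $X$ is {\it generic} if it eventually leaves every proper closed subset. Heights and degrees are normalized to be invariant under finite extensions of $K$, which we make freely. The Weil height on $\Kb$ is $h$.

\section{Nef classes and their heights}

In this section, we collect the linear algebra of nef classes and the facts needed about heights. Let $A$ be an abelian variety of dimension $g$ over an algebraically closed field $\Omega$. From now on, $L$ is very ample and symmetric, $M$ is a nef real class and $\nu:=\nu_M$.

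\begin{art}\rm
For $X$ of dimension $d$, the polynomial $(DM+L)^d\cdot X$ in $D$ has non-negative coefficients and degree $\nu(X)$. This degree is the same for every ample real class in place of $L$. Cutting with hypersurfaces shows $\nu(X)\le\nu(Z)$ for $X\subset Z$. The equality $\nu(X)=d$ means that $M|_X$ is big.
\end{art}

\begin{art}\rm\label{rosati}
The nef classes correspond to the positive semidefinite symmetric elements of $\End(A)_\R$ for the Rosati involution $\dagger$ of $L$ (\cite{Mu}, \S\S20--21). Taking a square root, we write $M=\phi^*L$ with $\phi\in\End(A)_\R$. We fix a prime $\ell\ne{\rm char}(\Omega)$ and an embedding $\Q_\ell\subset\mathbb C$. Real homomorphisms then act faithfully on the spaces $V(G):=T_\ell(G)\otimes\mathbb C$, and
\begin{equation}\label{rank}
2\nu(G)=\dim\phi(V(G)).
\end{equation}
Indeed, if $\beta=\phi|_G$, then the square of $(DM+L)^{\dim(G)}\cdot G$ is proportional to $\det(D\beta^\dagger\beta+1)$ on $V(G)$. By positivity of $\dagger$, the element $\beta^\dagger\beta$ is semisimple and has the same kernel as $\beta$.

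We may write $\phi=\sum\lambda_i\phi_i$ with $\phi_i\in\End(A)$ and with $\lambda_i\in\R$ linearly independent over $\Q$. Then $\nu(G)=0$ if and only if all $\phi_i$ vanish on $G$.
\end{art}

\begin{art}\rm\label{quotient}
Let $\iota:G\to A$ and $\pi:A\to A/G$ be the natural maps, and let $e$ be the symmetric idempotent with the same image as $\phi\iota$. Then $M=((1-e)\phi)^*L+(e\phi)^*L$. The homomorphism $(1-e)\phi$ factors through $\pi$. By semisimplicity, $e\phi=\phi\iota\chi$ for a real homomorphism $\chi:A\to G$ with $\chi\iota=1$. Hence
$$M=\pi^*M_{A/G}+\chi^*(M|_G)$$
for a nef class $M_{A/G}$ on $A/G$. For every subvariety $Y$ of $A/G$, we have
\begin{equation}\label{additive}
\nu(\pi^{-1}Y)=\nu_{M_{A/G}}(Y)+\nu(G).
\end{equation}
To see this, note that the degree of $\pi^{-1}Y$ for a class $\pi^*N_1+\chi^*N_2$ is a binomial coefficient times $\deg_{N_1}(Y)\deg_{N_2}(G)$. This is clear for rational $\chi$ and follows in general by continuity. Now take $N_1=DM_{A/G}+L_1$ and $N_2=DM|_G+L_2$ with $L_1,L_2$ ample.
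\end{art}

\begin{art}\rm\label{heights}
Let $\Omega=\Kb$. We consider an irreducible projective variety $Y$ of dimension $d$ with a morphism to $A$. We write $\ol N_0\cdots\ol N_d\cdot Y$ for the multilinear height of \cite{Gu}, \S3. The pull-back of $M$ with its canonical metric, defined by linearity, is denoted by $\ol M$, and $\hh_M(Y):=\ol M^{d+1}\cdot Y$. A morphism $u_i:Y\to\mathbb P^1$ gives the pull-back $\ol U_i$ of $O(1)$ with its standard metric, whose height function is $h\circ u_i$. All mixed heights formed from classes of these two kinds are non-negative.
\end{art}

\begin{lem}\label{zhang}
Suppose that $M^d\cdot Y>0$ and let $\ol N=\ol M+\ol U_1+\dots+\ol U_r$ with $r\ge0$. Then $\ol N^{d+1}\cdot Y=0$ if and only if $Y$ has a generic net $(P_m)$ with $h_{\ol N}(P_m)\to0$. For every such net, $\limsup\hh_L(P_m)<\infty$.
\end{lem}

\proof For an ample semipositive $\ol H$ with $h_{\ol H}\ge0$, the essential minimum $e_1(Y,\ol H)$ satisfies
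$$\frac{\ol H^{d+1}\cdot Y}{(d+1)H^d\cdot Y}\le e_1(Y,\ol H)\le\frac{\ol H^{d+1}\cdot Y}{H^d\cdot Y}$$
by \cite{Gu}, Lemma 4.1 and Proposition 4.3. We fix such a bundle $\ol H_0$ with $h_{\ol H_0}\ge\hh_L$. Since $M$ is big on $Y$, we have $h_{\ol H_0}\le C(\hh_M+1)$ on a dense open subset. This proves the last claim. For rational $\ve>0$, choose a rational ample class $M_\ve$ with $M\le M_\ve\le M+\ve L$. The height function of $\ol H=\ol M_\ve+\sum\ol U_i+\ve\ol H_0$ lies between $h_{\ol N}$ and $h_{\ol N}+2\ve h_{\ol H_0}$. The equivalence follows for $\ve\to0$. \qed

\begin{lem}\label{points}
Suppose that $\nu(G)>0$ for all $G\neq0$. If $P\in A(\Kb)$ and $\hh_M(P)=0$, then $\hh_L(P)=0$.
\end{lem}

\proof Let $\Gamma$ be the quotient of $A(\Kb)$ by the points of $L$-height zero. By the Lang--N\'eron theorem, $\hh_L$ is positive definite on $\Gamma\otimes\R$ (\cite{Co}, Theorems 7.1 and 9.15). Hence $\sum\lambda_i\phi_i(P)=0$ in this space, and all $\phi_i(P)$ vanish in $\Gamma$. By \ref{rosati}, the common kernel of the $\phi_i$ is finite. So $\sum\phi_i^*L$ is ample and the claim follows. \qed

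\section{The numerical dimension}

In this section, we work over any algebraically closed field $\Omega$. We filter sections by leading exponents in the manner of Okounkov \cite{Ok}, and we differentiate them as in the product theorem \cite{Fa} and in \cite{ELN}. For $\Q$-line bundles, $n\to\infty$ is understood through sufficiently divisible integers.

\begin{art}\rm\label{adapted}
Let $X\ne A$ be a subvariety of dimension $d$ and codimension $c$, with function field $F$ and generic point $\xi\in A(F)$. Formal coordinates $x_1,\dots,x_d,z_1,\dots,z_c$ of $A$ at $0$, defined over $\Omega$, are called {\it adapted of order $j\ge1$} if the germ of $X_F-\xi$ at $0$ has equations
$$z_i=Q_i(x)+(\text{terms of degree}>j\text{ in }x)\qquad(i=1,\dots,c),$$
with $Q_i\in F[x]$ homogeneous of degree $j$ or zero. Adapted coordinates of order $1$ always exist. Let $a_i\in F$ be the coefficient of $x_1^j$ in $Q_i$, with $a_i:=0$ if $d=0$, and let $a:=a_1$.

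Let $f$ be a global section of a line bundle $N$ on $A$, of order $t$ along $X$. We expand $f(P+(x,z))$ for $P\in X$, giving weight $1$ to $x$ and weight $j$ to $z$. There are no terms of weight $<jt$. Hence the coefficients in weight $jt$ do not depend on local trivializations and belong to $H^0(X,N)$. This part of the expansion is non-zero and has the form $\sum_{|\eb|=t}f_\eb\cdot(z-Q(x))^\eb$. Setting $x_2=\dots=x_d=0$ and $w=x_1^j$, we get a polynomial
$$\Phi_f(z,w)=\sum_{|\eb|=t}f_\eb\prod_{i=1}^c(z_i-a_iw)^{e_i}$$
with coefficients in $H^0(X,N)$. The $f_\eb$ are among these coefficients.

We order $\mathbb N^c$ by increasing degree. Within one degree, $\eb$ precedes $\eb'$ if the last non-zero entry of $\eb-\eb'$ is positive. The first $\eb$ with $f_\eb\neq0$ is the {\it leading exponent} of $f$. This filters $H^0(A,N)$, and $f\mapsto f_\eb$ embeds the graded piece $E_\eb(N)$ into $H^0(X,N)$.
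\end{art}

\begin{lem}\label{gauss}
Let $\Phi=\sum_{|\eb'|=t}f_{\eb'}\prod(z_i-a_iw)^{e_i'}$, where the $f_{\eb'}$ and $a_i$ lie in a non-archimedean valued field. If $f_{\eb'}=0$ for all $\eb'$ preceding $\eb$, then the Gauss norm of $\Phi$ satisfies
$$|f_\eb|\max\{1,|a_1|\}^{e_1}\le\|\Phi\|.$$
\end{lem}

\proof Let $l_i=z_i-a_iw$. Elimination gives an orthogonal family $l_i'=l_i+\sum_{s<i}b_{is}l_s$. We have $\|l_1'\|=\max\{1,|a_1|\}$, and $\|l_i'\|\ge1$ because $z_i$ has coefficient $1$. The monomials in the $l_i'$ are orthogonal for the Gauss norm. By the choice of the order, the coefficient of $(l')^\eb$ in $\Phi$ is still $f_\eb$. \qed

\begin{art}\rm
Let $Y$ be an irreducible projective variety and let $Z$ be a subvariety of dimension $d$ and codimension $c\ge0$ whose local ring $(R,\mathfrak m)$ in $Y$ is regular. Let $N$ be an ample $\Q$-line bundle and $\tau\in\Q_{>0}$. We denote by $J_Z(n;N,\tau)$ the codimension in $H^0(Y,nN)$ of the space of sections of order $\ge n\tau$ along $Z$. We say that $N$ {\it isolates $Z$ with multiplicity $\tau$} if, for some $n$, the common zero set of these sections has $Z$ as an irreducible component. This property is preserved if we add an ample class to $N$.
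\end{art}

\begin{lem}\label{count}
Let $\eta\in\Q$ with $0<\eta<1$. If $N$ isolates $Z$ with multiplicity $\tau/\eta$, then
$$J_Z(n;N,\tau)\ge\left((1-\eta)^d-o(1)\right)\frac{(n\tau)^c}{c!}\cdot\frac{n^d\,N^d\cdot Z}{d!}\qquad(n\to\infty).$$
\end{lem}

\proof We replace $(N,\tau)$ by a multiple. Then $N_1=\eta N$ and $N_2=(1-\eta)N$ are very ample, $\tau\in\mathbb N$, and there are sections $s_0,\dots,s_l$ of $N_1$ such that $s_0|_Z\ne0$ and the $s_i/s_0$ with $i\geq1$ generate an $\mathfrak m$-primary ideal $\mathfrak b\subset\mathfrak m^\tau$. Choose sections $u_0,\dots,u_d$ of $N_2$ without a common zero on $Z$. The purely transcendental field $F_0=\Omega(u_1/u_0,\dots,u_d/u_0)$ is contained in $R$, and $[R/\mathfrak m:F_0]=N_2^d\cdot Z$. The finite $F_0$-algebra $R/\mathfrak b$ is spanned by elements $f_i/u_0^{n_0}$ with $f_i\in H^0(Y,n_0N_2)$ for a fixed $n_0$.

The products of these elements with the monomials of degree $<n$ in the $s_i/s_0$ span $R/\mathfrak m^{n\tau}$ over $F_0$. We select a basis among them and multiply it by the monomials of degree $\le n-n_0$ in the $u_i/u_0$. This gives
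$$\binom{n\tau+c-1}{c}\,(N_2^d\cdot Z)\,\binom{n-n_0+d}{d}$$
elements of $R/\mathfrak m^{n\tau}$ which are linearly independent over $\Omega$. Each of them is a section of $nN$ divided by $(s_0u_0)^n$. \qed

A fixed ample class isolates $Z$ with some positive multiplicity. So if $L$ is ample on $Y$, there is $\kappa>0$, depending only on $Y,Z,L$, such that
\begin{equation}\label{kappa}
J_Z(n;N,\tfrac12)\ge\kappa\,n^{\dim(Y)}N^{\dim(Z)}\cdot Z\qquad\text{for every }N\ge\tfrac14L\text{ and }n\gg0.
\end{equation}

We call a subvariety $X$ of $A$ {\it $M$-maximal} if $\nu(Z)>\nu(X)$ for all subvarieties $Z\supsetneq X$.

\begin{prop}\label{many}
Let $X\ne A$ be $M$-maximal, with adapted coordinates as in \ref{adapted}. Let $\tau,\eta\in\Q_{>0}$. If $D$ is sufficiently large, then every $\Q$-line bundle $N\ge DM+L$ satisfies
\begin{equation}\label{full}
\sum_{|\eb|<n\tau}\dim E_\eb(nN)\ge(1-\eta)\,\frac{(n\tau)^c}{c!}\cdot\frac{n^d\,N^d\cdot X}{d!}\qquad(n\gg0).
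\end{equation}
\end{prop}

\proof The left hand side is $J_X(n;N,\tau)$. By Lemma \ref{count}, it is enough to prove for every $\tau$ that these $N$ isolate $X$ with multiplicity $\tau$ once $D$ is large.

Let $\Sigma$ be the set of effective $\Q$-divisors $\Theta$ of multiplicity $\ge\tau$ along $X$ such that $DM+L-\Theta$ is ample for some $D$. Let $Z_0$ be the intersection of their supports, with $Z_0=A$ if $\Sigma$ is empty. Finitely many $\Theta$ already cut out $Z_0$, and $N-\Theta$ is ample for all of them if $D$ is large. So it suffices to show that $X$ is a component of $Z_0$.

Otherwise there is a subvariety $Z$ with $X\subsetneq Z\subset Z_0$. Note that $Z$ does not depend on $D$. For every $D$, choose a $\Q$-line bundle $N_D$ with $DM+\frac14L\le N_D\le DM+\frac12L$. We claim that a section $f$ of $nN_D$, $n\geq3$, of order $\ge n(\tau+\frac12)$ along $X$ has order $\ge n/2$ along $Z$.

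Let $\mathscr D$ be the bundle of differential operators of order $<n/2$ on $nN_D$, divided powers included. It is a successive extension of trivial line bundles. Since $L$ is globally generated and $H^1(A,L)=0$, the bundle $\mathscr D\otimes L$ is globally generated. If the claim fails, then one of its global sections maps $f$ to a section $f'$ of $nN_D+L$ with $f'|_Z\neq0$. The order of $f'$ along $X$ is at least $n\tau$. Hence $\frac1n{\rm div}(f')\in\Sigma$, which contradicts $Z\subset Z_0$.

The claim gives $J_Z(n;N_D,\frac12)\le J_X(n;N_D,\tau+\frac12)$. We bound the left side by \eqref{kappa} and the right side by means of $E_\eb\subset H^0(X,nN_D)$. Dividing by $n^g$ and letting $n\to\infty$, we get $D^{\nu(Z)}=O(D^{\nu(X)})$ for $D\to\infty$. This contradicts $M$-maximality. \qed

In characteristic $0$, the next formula can be deduced from Ax's theorem on analytic subgroups (compare \cite{Ha}). We need it in every characteristic.

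\begin{thm}\label{formula}
For every subvariety $X$ of $A$, we have $\nu(X)=\min_G\{\dim(X/G)+\nu(G)\}$.
\end{thm}

\proof The inequality ``$\le$'' follows from $X\subset X+G$ and \eqref{additive}. For the converse, we may assume that $\Omega$ is uncountable. We use induction on $r:=\nu(X)$, and for fixed $r$ on $\dim(A)$. Enlarging $X$, we may assume that it is $M$-maximal. If $X$ is stabilized by some $G\ne0$, we apply the induction hypothesis to $X/G$ and use \eqref{additive}. If $r=d:=\dim(X)$, we take $G=0$. So we suppose that $r<d$ and that $X$ has finite stabilizer.

We write the germ of $X_F-\xi$ as a graph $z=\varphi(x)$. If all coefficients of $\varphi$ were in $\Omega$, then $X-P$ would be the same for all general $P\in X$, and $X$ would be a translate of an abelian subvariety. Let $j$ be the least degree in which a non-constant coefficient occurs. We subtract the terms of lower degree from $z$, permute the $z_i$ and change $x$ linearly. This gives adapted coordinates of order $j$ with $a\notin\Omega$.

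Let $W$ be a component of the polar divisor of $a$ on the normalization $\tilde X$. We claim that $\nu(W)<r$. By Lemma \ref{gauss} for the valuation of $W$, the elements of $E_\eb$ have order $\ge e_1$ along $W$. Let $DM+L\le N\le DM+2L$. For $e_1\ge n/2$, inequality \eqref{kappa} on $\tilde X$ yields
$$\dim E_\eb(nN)\le n^d\left(\frac{N^d\cdot X}{d!}-\kappa\,N^{d-1}\cdot W+o(1)\right).$$
Asymptotically, these $\eb$ form the proportion $2^{-c}$ of all exponents with $|\eb|<n$. If $\nu(W)=r$, then $(N^{d-1}\cdot W)/(N^d\cdot X)$ has a positive lower bound independent of $D$. This contradicts \eqref{full} for $\tau=1$ and small $\eta$, and the claim is proved.

By linear equivalence, $M^rL^{d-1-r}$ has degree $0$ on the divisor of zeros of $a-\lambda$ for every $\lambda\in\Omega$. Hence $X$ contains uncountably many prime divisors $Y$ with $\nu(Y)\le r-1$. By induction and countability, there is a single $G$ such that $\dim(Y/G)+\nu(G)\le r-1$ for infinitely many of them. One of these meets the open set where $X\to X/G$ has its generic fibre dimension. Then $\dim(X/G)\le\dim(Y/G)+1$, and so $\dim(X/G)+\nu(G)\le r$. \qed

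\begin{art}\rm\label{nondeg}
Let $\delta_X(G):=\dim(X)-\dim(X/G)$. We call $X$ {\it non-degenerate} for $M$ if
$$\delta_X(G)<\nu(G)\qquad\text{for all }G\ne0.$$
Then $X$ has finite stabilizer. By Theorem \ref{formula}, applied to $X$ and to the subvarieties containing it, $\nu(X)=\dim(X)$ and $X$ is $M$-maximal. For arbitrary $X$, let $G$ be maximal among the abelian subvarieties attaining the minimum in Theorem \ref{formula}. Then \eqref{additive} shows that $X/G$ is non-degenerate for $M_{A/G}$.
\end{art}

\section{The height of the Gauss map}

In \S\S4--6, $B$ is a smooth projective curve and $\Omega=\Kb$. We bound the height of the function $a$ from \ref{adapted}, which is a coordinate of the Gauss map for $j=1$. The argument is a slope inequality in the sense of Bost \cite{Bo}.

\begin{art}\rm
Let $y_1,\dots,y_g\in K(A)$ be local parameters at $0$. For a place $v$, let $\mathbb K_v$ be the completed algebraic closure of $K_v$. There is $r_v\in(0,1]$ such that $y$ identifies an open subgroup of $A_v^{\rm an}$ with the open polydisc of radius $r_v$, and such that the closed polydiscs of radius $r<r_v$ are subgroups. For almost all $v$, we take the kernel of reduction and $r_v=1$. We put $C_0:=\sum_v\log(1/r_v)$.
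\end{art}

\begin{lem}\label{flat}
Let $N$ be an ample symmetric line bundle with a canonical metric, let $P\in A(\mathbb K_v)$, and let $U$ be the closed polydisc of a radius $r<r_v$ in $|\mathbb K_v^\times|$. Then $N|_{P+U}$ has a generator of constant norm.
\end{lem}

\proof A generator $s$ exists since Tate algebras are factorial. The function $\lambda(y)=\log\|s(P+y)\|$ is bounded on $U$. The isomorphism in the theorem of the cube is an isometry for canonical metrics. Hence the third difference of $\lambda$ is the logarithm of the absolute value of a unit on a polydisc. It is therefore constant, and this constant is $0$. On each cyclic subgroup of $U(\mathbb K_v)$, the function $\lambda$ is thus a bounded polynomial. So $\lambda$ is constant. \qed

\begin{thm}\label{key}
Let $y$ be a system of formal coordinates of $A$ at $0$ over $\Kb$ and let $j\ge1$. There is a constant $C=C(A,y,j)$ with the following property. Let $X$ be a non-degenerate subvariety of positive dimension with a generic net $(P_m)$ such that $\hh_M(P_m)\to0$. Let $(x,z)$ be adapted coordinates of order $j$ which are polynomials in $y$ with coefficients in $k$. Then
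$$\limsup_m h(a(P_m))\le C.$$
\end{thm}

\proof Only the $j$-jet of $y$ matters, so we may assume that $y_i\in K(A)$. As $k$ is trivially valued, $y\mapsto(x,z)$ is an automorphism of the closed polydisc of any radius $r<1$.

Let $\theta$ be the upper limit in question. It is finite, as is $C_1:=2\limsup\hh_L(P_m)$, by Lemma \ref{zhang}. We fix $\tau\in\mathbb N\setminus\{0\}$ and choose $D$ as in Proposition \ref{many} for $\eta=2^{-c-1}$. Let $N$ be a symmetric $\Q$-line bundle with $DM+L\le N\le DM+2L$. Then $\limsup\hh_N(P_m)\le C_1$, whatever the size of $D$.

By Tate's limit construction, $N$ extends to an ample $\Q$-line bundle $\mathscr N$ on a projective model $\pi:\mathscr A\to B$ such that the distances $d_v$ between the model metric and the canonical metric satisfy $\sum_vd_v\le1$. Indeed, one normalizes a fixed ample model along $[2^i]$ and divides the pull-back by $4^i$. For large $n$, the vector bundle $\mathscr E=\pi_*(n\mathscr N)$ is generically generated by global sections, so its quotient bundles have non-negative degree. The filtration from \ref{adapted} extends to a filtration of $\mathscr E$ by subbundles. Let $\mathscr E_\eb$ be the graded pieces and $\rho_\eb$ their ranks. Then
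\begin{equation}\label{positive}
\sum_{|\eb|<n\tau}\deg\mathscr E_\eb\ge0.
\end{equation}

Let $f$ be in the stalk of $\mathscr E$ at $v$, with leading exponent $\eb$. Its canonical supremum norm is at most $\exp(nd_v)$. Let $P\in X(\mathbb K_v)$ be a point where the $a_i$ are regular. The coefficients of $\Phi_f$ at $P$ are Taylor coefficients of $f$ of degree $\le j|\eb|$, and we may compute them with the generator from Lemma \ref{flat}. Cauchy's estimate and Lemma \ref{gauss} give
\begin{equation}\label{local}
\|f_\eb(P)\|_v\,\max\{1,|a(P)|_v\}^{e_1}\le r_v^{-j|\eb|}\exp(nd_v).
\end{equation}
We pass to a subnet with $h(a(P_m))\to\theta$. Every tail of it is dense in $X$. It therefore contains $\rho_\eb$ points $P$ such that evaluation at these points is injective on $E_\eb(nN)$. The determinant of this evaluation is non-zero. By \eqref{local} and the product formula,
$$\deg\mathscr E_\eb\le\sum_P\left(n\hh_N(P)+n+j|\eb|C_0-e_1h(a(P))\right).$$
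We pass to the limit along the net and use \eqref{positive}. This yields
$$\theta\sum_{|\eb|<n\tau}e_1\rho_\eb\le n(C_1+1+j\tau C_0)\sum_{|\eb|<n\tau}\rho_\eb.$$
Put $\rho:=(n\tau)^cn^d(N^d\cdot X)/(c!\,d!)$. Since $\rho_\eb\le h^0(X,nN)$, the sum on the right is at most $(1+o(1))\rho$, and the exponents with $e_1<n\tau/2$ contribute at most $(1-2^{-c}+o(1))\rho$ to it. By \eqref{full}, the other exponents contribute at least $(2^{-c-1}-o(1))\rho$. For $n\to\infty$, we obtain
$$2^{-c-2}\,\tau\,\theta\le C_1+1+j\tau C_0.$$
Finally, $\tau\to\infty$ gives $\theta\le2^{g+2}jC_0$. \qed

\section{Formal groups}

In this section, $k$ has characteristic $p>0$. Multiplication by $p$ raises certain coefficients of the germ of a subvariety to powers, while Theorem \ref{key} keeps their heights bounded. Formal groups and Frobenius are used in a related way by Abramovich--Voloch \cite{AV} and Pink--R\"ossler \cite{PR}. The comparison of degrees in the first step below is akin to the valuations in \cite{BDP}.

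\begin{art}\rm\label{slope}
By the Dieudonn\'e--Manin classification (\cite{De}, Chapter IV), the formal group $\hat A$ is isogenous over $\Kb$ to a product of formal groups over $\F_p$, on each of which a power of $[p]$ equals a power of Frobenius. The kernel of this isogeny is a finite subgroup scheme of $A$. After dividing $A$ by it, there are $s\ge1$ and a decomposition $\hat A=\prod_q\mathscr G_q$, indexed by finitely many powers $q$ of $p$, such that $[p^s]$ is the $q$-th power map in suitable coordinates on $\mathscr G_q$. We call the resulting $y_1,\dots,y_g$ {\it slope coordinates}, and we write $[p^s]^*y_i=y_i^{q_i}$.
\end{art}

\begin{prop}\label{rigid}
Suppose that $A$ has slope coordinates $y$. Let $Z$ be a non-degenerate subvariety with a generic net $(P_m)$ such that $\hh_M(P_m)\to0$. Assume that every $u\in\Kb(Z)$ with $h(u(P_m))\to0$ belongs to $k$. Then for large $b$, the tangent space of $Z_b:=[p^{sb}]Z$ at its generic point, translated to $0$, is defined over $\ol\F_p$ in the coordinates $y$.
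\end{prop}

\proof We may assume that $d:=\dim(Z)\ge1$. All $Z_b$ satisfy the hypotheses, with the nets $(p^{sb}P_m)$. Let $\xi\in Z(F)$ be the generic point and let $R_b$ be the completed local ring of $(Z_b)_F-p^{sb}\xi$ at $0$. It is a regular quotient of $F[[y]]$ of dimension $d$.

{\it Step 1: The equations of $Z_b$.} The map $[p^{sb}]$ makes $R_0$ a finite free $R_b$-module, say of rank $\rho_b$. For a set $I$ of $d$ indices, let $\mu_I(b)\le\infty$ be the length of $R_b/(y_i:i\in I)$. Computing the length of $R_0/(y_i^{q_i^b}:i\in I)$ in two ways gives
$$\rho_b\,\mu_I(b)=\mu_I(0)\prod_{i\in I}q_i^b.$$
Hence a single $I$ minimizes $\mu_I(b)$ for all large $b$. The minimum is $1$ because $R_b$ is regular. Replacing $Z$ by some $Z_b$, we may assume that $y_I$ is a regular system of parameters of $R_b$ for all $b\ge0$.

So $y_i=\varphi_{i,b}(y_I)$ in $R_b$ for $i\notin I$. If $\varphi_{i,0}=\sum_{\mathbf u}c_{i,\mathbf u}y_I^{\mathbf u}$, then pulling back to $R_0$ shows
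$$\varphi_{i,b}=\sum_{\mathbf u}c_{i,\mathbf u}^{q_i^b}\prod_{l\in I}y_l^{u_l(q_i/q_l)^b}.$$
The exponents are integers for all $b$. Therefore $\varphi_{i,0}$ involves only variables $y_l$ with $q_l\le q_i$. Let $\psi_i$ be the series obtained from $\varphi_{i,0}$ by setting $y_l=0$ for $q_l<q_i$. In degrees $<p^b$, the series $\varphi_{i,b}$ is obtained from $\psi_i$ by raising its coefficients to the power $q_i^b$.

{\it Step 2: The coefficients of the $\psi_i$ lie in $k$.} Suppose that this holds in degrees $<j$, and let $\psi_{i,j}$ be the homogeneous part of degree $j$. We fix $i\notin I$ and a non-zero $\lambda\in k^I$. Let $p^b>j$. For $l\notin I$, we subtract from $y_l$ the terms of $\varphi_{l,b}$ of degree $<j$. These differences are our coordinates $z$, with $z_1$ belonging to $l=i$. We choose $k$-linear combinations $x$ of $y_I$ such that $x=(1,0,\dots,0)$ corresponds to $y_l=\lambda_l^{q_i^b}$. Then $(x,z)$ is adapted of order $j$ for $Z_b$, and the pull-back of $a$ to $Z$ is $\psi_{i,j}(\lambda)^{q_i^b}$. Theorem \ref{key} gives
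$$q_i^b\,\limsup_m h\bigl(\psi_{i,j}(\lambda)(P_m)\bigr)\le C(A,y,j).$$
As $b$ is arbitrary, our assumption yields $\psi_{i,j}(\lambda)\in k$. This holds for all $\lambda$, and so $\psi_{i,j}$ has coefficients in $k$.

{\it Step 3: The coefficients of $\psi_i$ lie in $\F_{q_i}$.} We fix $q$. Let $\mathscr H\subset\mathscr G_q$ be defined by $y_i=\psi_i$ for the $i\notin I$ with $q_i=q$. Let $\Lambda$ be a local Artinian $F$-algebra with residue field $F$. For $\xi'\in Z(\Lambda)$ reducing to $\xi$, we put
$$\mathscr V(\xi'):=\Bigl\{\zeta\in\prod_{q'\ge q}\mathscr G_{q'}(\Lambda)\Bigm|\xi'+\zeta\in Z(\Lambda)\Bigr\}.$$
The point $\xi'$ is a $\Kb$-homomorphism $F\to\Lambda$, and we get the equations of $Z-\xi'$ by applying it to the coefficients of the $\varphi_{i,0}$. These equations are triangular by Step 1, and the $\psi_i$ are unchanged by Step 2. Hence the projection of $\mathscr V(\xi')$ to $\mathscr G_q(\Lambda)$ is exactly $\mathscr H(\Lambda)$, for every $\xi'$.

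For $\zeta\in\mathscr V(\xi)$, we have $\mathscr V(\xi+\zeta)=\mathscr V(\xi)-\zeta$. So $\mathscr H(\Lambda)$ is stable under subtraction, and it is a subgroup. In particular, it is stable under $[p^s]$. Since $\Lambda$ is arbitrary, this means $\psi_i(y_I)^q=\psi_i(y_I^q)$, which proves Step 3.

For $b\ge1$, the tangent space of $Z_b$ is given by the linear parts of the $\psi_i$. This proves the proposition. \qed

\section{Functions of height zero}

We now achieve the last hypothesis of Proposition \ref{rigid} by enlarging $k$. The new constant field consists of the elements of height zero, as in the theory of globally valued fields \cite{BDHS}.

\begin{art}\rm\label{null}
Let $Y\subset A$ be a subvariety with $\nu(Y)=\dim(Y)=d$ and $\hh_M(Y)=0$. Let $\F$ be an algebraic closure of $\Kb(Y)$. Finitely many $u_1,\dots,u_r\in\F$ become morphisms to $\mathbb P^1$ on a projective generically finite cover $Y'$ of $Y$. We say that $u_i$ has {\it height zero} if $\ol M^d\cdot\ol U_i\cdot Y'=0$. By the projection formula, this does not depend on $Y'$. The condition is also invariant under extension of $k$.
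\end{art}

\begin{lem}\label{equiv}
The following are equivalent:
\begin{itemize}
\item[(a)] $u_1,\dots,u_r$ have height zero;
\item[(b)] $(\ol M+\ol U_1+\dots+\ol U_r)^{d+1}\cdot Y'=0$;
\item[(c)] $Y'$ has a generic net with $\hh_M(P_m)+\sum_ih(u_i(P_m))\to0$.
\end{itemize}
\end{lem}

\proof By Lemma \ref{zhang}, (b) and (c) are equivalent. By non-negativity, (b) implies (a). Assume (a). Let $\ol U=\sum\ol U_i$ and let $\ol O$ be the pull-back of a class of degree $1$ on $B$. For $t>0$, we put $b_i(t):=(\ol M+t\ol O)^{d+1-i}\cdot\ol U^i\cdot Y'$. Then $b_0(t)=(d+1)t\,M^d\cdot Y'>0$ and $b_1(t)=O(t)$. The Khovanskii--Teissier inequalities for nef classes (\cite{La}, \S1.6) hold on models over $B$ and pass to the limit. They give $b_i\le b_1^i/b_0^{i-1}=O(t)$ for $i\ge1$. Now $t\to0$ proves (b). \qed

\begin{art}\rm\label{fibre}
Let $k_1\subset\F$ be the set of elements of height zero. If $u$ is algebraic over $k(u_1,\dots,u_r)$, then $h\circ u\le C\sum h\circ u_i$ on a dense open set, without an additive constant. By (c), $k_1$ is therefore an algebraically closed field, and $k_1\cap\Kb=k$. As $K/k$ has transcendence degree $1$, the fields $k_1$ and $\Kb$ are algebraically independent over $k$, and hence linearly disjoint. So $Kk_1=k_1(B)$ is again a function field. Let $K_1$ be its algebraic closure in $\F$.

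Let $\xi\in Y(\F)$ be the generic point and let $Z\subset Y_{K_1}$ be its {\it locus} over $K_1$, that is, the smallest subvariety over $K_1$ containing it. The automorphisms of $K_1$ which fix $\Kb$ and preserve $k_1$ also preserve heights over $k_1(B)$. By {\it conjugates}, we mean images under these automorphisms.
\end{art}

\begin{lem}\label{ergodic}
With heights taken over $k_1(B)$, we have:
\begin{itemize}
\item[(a)] $\hh_M(Z)=0$.
\item[(b)] The union of the conjugates of $Z$ is dense in $Y_{K_1}$.
\item[(c)] If $w\in K_1(Z)$ and $Z$ has a generic net with $\hh_M(P_m)+h(w(P_m))\to0$, then $w\in k_1$.
\end{itemize}
\end{lem}

\proof Let $u_1,\dots,u_r$ be a transcendence basis of $k_1/k$. Note that $w\in K_1(\xi)\subset\F$. We choose $Y'$ such that $u=(u_1,\dots,u_r)$ and $w$ are morphisms. Let $Z'$ be the locus over $K_1$ of the generic point of $Y'$. It is a generically finite cover of $Z$. We write $\gamma_i$ for $u_i$ regarded as a constant in $k_1$. Then $Z'$ is a component of the geometric generic fibre $u^{-1}(\gamma)$, which has pure dimension $d-r$.

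The divisors $u_i=\gamma_i$ intersect properly, and they come from sections of $\ol U_i$ of norm $\le1$ at all places. Hence $\hh_M(Z')\le\ol M^{d+1-r}\cdot\ol U_1\cdots\ol U_r\cdot Y'$. This is $0$ by Lemma \ref{equiv}, which proves (a).

For $\lambda\in k^r$, the substitution $\gamma\mapsto\gamma+\lambda$ extends to an automorphism of $k_1$, and then to one of $K_1$ over $\Kb$. So there are conjugates of $Z'$ over a dense set of points of $(\mathbb P^1)^r$. By dimension, their union is dense in $Y'_{K_1}$. This gives (b).

In (c), we lift the net to $Z'$ and take conjugates. We find that the points with $\hh_M+h\circ w\le\ve$ are dense in $Y'_{K_1}$ for every $\ve>0$. By Lemma \ref{equiv} over $k_1(B)$, the function $w$ has height zero on $Y'_{K_1}$, and hence on $Y'$. \qed

\section{The Bogomolov conjecture}

In this section, we prove the results of the introduction. We begin with a lemma, valid over any algebraically closed field, on the difference map
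$$\alpha:A^n\longrightarrow A^{n-1},\qquad(P_1,\dots,P_n)\mapsto(P_1-P_n,\dots,P_{n-1}-P_n).$$
Its kernel is the diagonal $\Delta$.

\begin{lem}\label{difference}
Let $A\ne0$, let $X$ be non-degenerate and let $n>g^2$. Then $\alpha$ is generically finite on $X^n$, and $\alpha(X^n)$ is non-degenerate for $M^{\boxplus(n-1)}$.
\end{lem}

\proof We use $M^{\boxplus n}$ on $A^n$ and we put $\rho:=\nu(A)\geq1$. For $G\subset A^n$, the number $\delta(G):=\delta_{X^n}(G)$ is the dimension of $(X^n-P)\cap G$ at $0$ for general $P\in X^n$. Let $G_i$ be the $i$-th projection of the identity component of $G\cap\{\zeta_1=\dots=\zeta_{i-1}=0\}$. Counting fibre dimensions gives $\delta(G)\le\sum\delta_X(G_i)$, while \eqref{rank} gives $\sum\nu(G_i)\le\nu(G)$. Hence
\begin{equation}\label{steps}
\delta(G)\le\nu(G)-\#\{i\mid G_i\ne0\}.
\end{equation}
Now let $G\supset\Delta$. For each $i$, we have $G=\Delta\oplus G^{(i)}$ with $G^{(i)}=G\cap\{\zeta_i=0\}$. By \eqref{rank}, $\nu(G^{(i)})=\nu(G)-\rho=\nu(\alpha G)$. We must show that $\delta(\Delta)=0$ and that $\delta(G)<\nu(G)-\rho$ for $G\ne\Delta$.

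If more than $\rho$ of the $G_i$ are non-zero, then $G\neq\Delta$ and \eqref{steps} suffices. Otherwise $\dim(G)\le\rho g<n$. Let $V_i$ be the set of $\zeta\in G$ with $P_l+\zeta_l\in X$ for $l\le i$. We choose $P_1,\dots,P_n$ successively in general position. Since $X$ has finite stabilizer, we can arrange that $X-P_i$ contains the $i$-th projection of a component of $V_{i-1}$ through $0$ only if this projection is $0$. A component $V$ of $V_n$ through $0$ lies in a chain of components of $V_{n-1},\dots,V_0=G$. As $n>\dim(G)$, two consecutive members of this chain agree. Hence $V\subset G^{(i)}$ for some $i$, and $\delta(G)\le\max_i\delta(G^{(i)})$. The right hand side is $0$ for $G=\Delta$. For $G\ne\Delta$, it is less than $\nu(G)-\rho$ by \eqref{steps}. \qed

\begin{thm}\label{core}
Let $B$ be of any dimension. If $X$ is non-degenerate for $M$ and $\hh_M(X)=0$, then $\hh_L(X)=0$.
\end{thm}

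\proof We may replace $B$ by a generic complete intersection curve over an extension of $k$, which changes heights only by a constant factor (see the proof of \cite{Gu}, Lemma 4.1). We may also assume that $A\ne0$. Let $d=\dim(X)$.

{\it Characteristic $p>0$.} The statement is invariant under isogenies, so we may assume that $A$ has slope coordinates. They induce slope coordinates on its powers. Let $n>g^2$ be a power of a fixed prime $\ell\ne p$. By Lemma \ref{zhang}, $Y=X^n$ has height zero for $M^{\boxplus n}$. Let $\F,k_1,K_1,\xi$ and $Z$ be attached to $Y$ as in \ref{fibre}, and let
$$f(n):=\dim(Z)={\rm trdeg}(\F/K_1).$$
We claim that
\begin{equation}\label{divides}
n-1\ \text{ divides }\ f(n).
\end{equation}
The variety $W=\alpha(Z)$ is the locus of $\omega=\alpha(\xi)$ over $K_1$. It has dimension $f(n)$ by Lemma \ref{difference}. For $G\subset A^{n-1}$, the number $\delta_W(G)$ is the transcendence degree of $K_1(\omega)$ over $K_1(\omega\bmod G)$. This is at most the corresponding number over $\Kb$, which is $\delta_{\alpha(X^n)}(G)$. Hence $W$ is non-degenerate. The parallelogram law gives $\alpha^*M^{\boxplus(n-1)}\le2nM^{\boxplus n}$, and so $M^{\boxplus n}$ is big on $Z$. By Lemmas \ref{ergodic}(a) and \ref{zhang}, $Z$ has a generic net of small points. By Lemma \ref{ergodic}(c), its image in $W$ satisfies the hypotheses of Proposition \ref{rigid} over $k_1(B)$. For large $b$, the tangent space
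$$T\subset{\rm Lie}(A^{n-1})\otimes\F$$
of $[p^{sb}]W$ at $p^{sb}\omega$ is therefore defined over $\ol\F_p$ in the slope coordinates. In particular, it is defined over $\Kb$.

The symmetric group $S_n$ acts on $X^n$ and on $A^{n-1}\cong A^n/\Delta$. For $\sigma\in S_n$, there is an automorphism $\tilde\sigma$ of $\F$ over $\Kb$ with $\tilde\sigma(\xi)=\sigma\xi$. It preserves $k_1$ and $K_1$, since $\sigma$ preserves $M^{\boxplus n}$. Hence it maps the locus of $p^{sb}\omega$ over $K_1$ to the locus of $\sigma(p^{sb}\omega)$. This gives $d\sigma(T)=\tilde\sigma(T)=T$. Now ${\rm Lie}(A^{n-1})\otimes\F$ is a sum of $g$ copies of the standard representation of $S_n$, which has dimension $n-1$ and is irreducible because $p\nmid n$. As $\dim(T)=f(n)$, we get \eqref{divides}.

By Lemma \ref{equiv}(c), the $\ell$ projections $X^{\ell n}\to X^n$ pull back functions of height zero to functions of height zero. Hence $f(\ell n)\le\ell f(n)$. If $f(n)>0$, then
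$$\frac{f(\ell n)}{\ell n-1}<\frac{f(n)}{n-1}.$$
These quotients are non-negative integers, so $f(n)=0$ for some $n$. For this $n$, the variety $Z$ is a point $(\xi_1,\dots,\xi_n)$, and $\hh_M(\xi_1)=0$ over $k_1(B)$. Lemma \ref{points} gives $\hh_L(\xi_1)=0$. The conjugates of $\xi_1$ are dense in $X_{K_1}$ by Lemma \ref{ergodic}(b). We conclude from Lemma \ref{zhang} that $\hh_L(X)=0$.

{\it Characteristic $0$.} We write $M=(\sum\lambda_i\phi_i)^*L$ as in \ref{rosati}, and we spread out over a finitely generated subring $R\subset k$ which is smooth over $\mathbb Z$. We obtain a smooth projective curve $\mathscr B$ over $R$, a relative effective divisor $\Sigma\neq\emptyset$, and an abelian scheme over $\mathscr B\setminus\Sigma$. Localizing $R$ and enlarging $\Sigma$, we may assume the following: $L$ extends to a rigidified symmetric relatively ample bundle; the $\phi_i$ extend and have finite common kernel; and $X$ extends to a flat closed subscheme with geometrically integral fibres. A closed point $t$ of ${\rm Spec}(R)$ then gives $X_t\subset A_t$ with classes $M,L$ over a function field with constant field $\ol{k(t)}$.

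Each $X_t$ is non-degenerate. Indeed, $\nu(G)>0$ for all non-zero $G\subset A_t$ by \ref{rosati}. For $n>g^2$, the number $(\alpha^*M^{\boxplus(n-1)})^{nd}\cdot X^n$ is positive by Lemma \ref{difference}, and it is preserved by specialization. Theorem \ref{formula} for $\alpha(X_t^n)$ and $G^{n-1}$ gives
$$nd\le n\dim(X_t/G)+(n-1)\nu(G),$$
and so $\delta_{X_t}(G)<\nu(G)$.

Let $N=(\sum\lambda_i'\phi_i)^*L+\ve L$ with rational $\lambda_i'$ and rational $\ve>0$. We claim that $\hh_N(X_t)\le\hh_N(X)$ for all $t$, and that for every $\eta>0$ we have $\hh_N(X_t)\ge\hh_N(X)-\eta$ for $t$ in a dense open set.

To prove this, we extend the abelian scheme to a projective model $\mathscr A_0$ over $\mathscr B$ on which $N$ extends to an ample $\Q$-line bundle $\mathscr N_0$. Let $\mathscr A_i$ be the normalization of $\mathscr A_0$ along $[2^i]$, and let $\mathscr N_i$ be $4^{-i}$ times the pull-back of $\mathscr N_0$. On a common model, $\mathscr N_1-\mathscr N_0$ is a divisor between $-C\Sigma$ and $C\Sigma$. Hence $\mathscr N_{i+1}-\mathscr N_i$ lies between $\mp4^{-i}C\Sigma$. If $\mathscr X_{i,t}$ denotes the closure of $X_t$ in the fibre of $\mathscr A_i$, it follows that
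$$\hh_N(X_t)=\mathscr N_i^{d+1}\cdot\mathscr X_{i,t}+O(4^{-i})$$
uniformly in $t$, the generic point included. The variety $\mathscr X_{i,t}$ is a component of a flat specialization of the generic one, and it is the whole specialization for $t$ in a dense open set depending on $i$. Since $\mathscr N_i$ is ample, both parts of the claim follow.

Letting $N\to M$, we get $\hh_M(X_t)=0$ for all $t$. The first case yields $\hh_L(X_t)=0$. The second part of the claim for $N=L$ then shows $\hh_L(X)=0$. \qed

\noindent{\bf Proof of Theorem \ref{main}: } Suppose that all $X_M(\ve)$ are dense. We choose $G$ as at the end of \ref{nondeg}. Since $\pi^*M_{A/G}\le M$, the non-degenerate variety $X/G$ has dense small points for $M_{A/G}$. By Lemma \ref{zhang} and Theorem \ref{core}, it has dense small points for an ample class. We lift them to a complement of $G$ and add the torsion points of $G$. This shows that $S:=X+G$ has dense small points for $L$, so it is special by \cite{XY}. By \eqref{additive}, $\nu(S)=\dim(X/G)+\nu(G)=\nu(X)$.

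Conversely, let $X\subset S$ with $S$ special and $\nu(S)=\nu(X)=r$. General linear sections show that the $r$-dimensional subvarieties $X'\subset X$ with $M^r\cdot X'>0$ have dense union. By Lemma \ref{zhang}, it is enough to prove $\hh_M(X')=0$. We choose a chain of subvarieties $X'=S_0\subset S_1\subset\dots\subset S_e=S$ with $\dim(S_i)=r+i$. Then $S_{i-1}$ is a component of the divisor on $S_i$ of a section of a multiple of $L$. The induction formula for heights gives
$$\ol M^{r+1}\ol L^{i-1}\cdot S_{i-1}\le C\left(\ol M^{r+1}\ol L^{i}\cdot S_i+M^{r+1}L^{i-1}\cdot S_i\right).$$
The last term vanishes because $\nu(S_i)\le r$. Moreover, $\ol M^{r+1}\ol L^e\cdot S\le C\,\hh_L(S)=0$. Descending induction yields $\hh_M(X')=0$. \qed

Let us call a subvariety {\it $M$-special} if it satisfies the equivalent conditions of Theorem \ref{main}.

\begin{cor}
A subvariety $X$ of $A$ contains only finitely many maximal $M$-special subvarieties, and $\hh_M$ has a positive lower bound on their complement in $X$.
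\end{cor}

\proof For small $\ve$, the closure of $X_M(\ve)$ does not depend on $\ve$. By Theorem \ref{main}, its components are $M$-special, and it contains every $M$-special subvariety of $X$. \qed

\noindent{\bf Proof of Corollary \ref{ZP}: } Let $\mathscr P$ be the compact set of classes $M=e^*L$ with $\nu_M(A)>d$, where $e$ is a symmetric idempotent of $\End(A)_\R$. If $P\in A^{[d+1]}+A_L(\ve)$, then orthogonal projection along the subgroup gives $M\in\mathscr P$ with $\hh_M(P)\le\ve$.

The closure of the set in the statement is independent of $\ve$ for small $\ve$. Suppose that it has a component $Z$ of positive dimension. Then there are a generic net $(P_m)$ in $Z$ and classes $M_m\to M$ in $\mathscr P$ with $\hh_{M_m}(P_m)\to0$. For every $G$, formula \eqref{rank} gives $\nu_M(G)>d-\codim(G)$. As $Z$ meets $X^{\rm oa}$, we have $\delta_Z(G)\le\max\{0,d-\codim(G)\}$. Hence
\begin{equation}\label{anomalous}
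\delta_Z(G)=0\qquad\text{or}\qquad\delta_Z(G)<\nu_M(G).
\end{equation}
By Theorem \ref{formula}, $M$ is big on $Z$, so $\hh_L\le C(\hh_M+1)$ on a dense open subset of $Z$. Together with $|\hh_M-\hh_{M_m}|\le o(1)\,\hh_L$, this shows that $\hh_L(P_m)$ is eventually bounded and that $\hh_M(P_m)\to0$. Since the trace is zero, Theorem \ref{main} puts $Z$ in a torsion translate of some $G$ with $\nu_M(G)=\dim(Z)=\delta_Z(G)$. This contradicts \eqref{anomalous}. \qed

\begin{rem}\rm
Let the trace be arbitrary and let $X$ be contained in no proper special subvariety, with $X^{\rm oa}$ possibly empty. The same compactness argument shows that for every $H$ there is $\ve>0$ such that the points of $X\cap(A^{[d+1]}+A_L(\ve))$ with $\hh_L\le H$ are not dense in $X$. We do not prove that $\ve$ can be chosen independently of $H$ in this generality.
\end{rem}

\end{document}
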